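# A short proof that boundary measurements determine a semilinear magnetic Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar, Liu and Vashisth showed that the Dirichlet-to-Neumann map of $i\partial_tu+(\nabla+iA(t,x))^2u+q(t,x,u)=0$ determines the magnetic potential $A$, given its divergence and boundary values, and the holomorphic nonlinearity $q$. We give a short, self-contained proof. It rests on one inequality for arbitrary test functions, which follows from Green's formula and the $L^2$ energy estimate. No geometric optics expansions, adjoint solutions or higher-order linearizations are needed. The proof also removes the assumption that $q$ is known on the boundary.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain with smooth boundary and outer unit normal $\nu$. For $0<T<\infty$ put $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\partial\Omega$. Call a pair $(A,q)$ *admissible* if

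- $A\in C^\infty(\overline Q;\mathbb R^n)$;
- $z\mapsto q(\cdot,\cdot,z)$ is an entire function with values in $C^\infty(\overline Q;\mathbb C)$, and $q(\cdot,\cdot,0)=0$.

Write $\Delta_A=(\nabla+iA)^2$, where $\nabla$ is the spatial gradient, and consider
$$
i\partial_tu+\Delta_Au+q(t,x,u)=0\ \text{ in }Q,\qquad u(0,\cdot)=0,\qquad u|_\Sigma=f. \tag{1}
$$
Solutions are understood to lie in $H^2(Q)\cap C(\overline Q)$. They are unique, and they exist for small data (Proposition 4). The Dirichlet-to-Neumann map is
$$\Lambda_{A,q}f=(\partial_\nu+iA\cdot\nu)u|_\Sigma .$$

Let $\mathcal D$ be the space of functions in $C^\infty(\overline Q)$ that vanish near $t=0$ and near $t=T$. They need not vanish on $\Sigma$. A statement holds *for all small* $h\in\mathcal D$ if, for some $K$ and some $\delta>0$, it holds whenever $\|h\|_{H^K(Q)}<\delta$.

**Theorem 1.** *Let $(A_1,q_1)$ and $(A_2,q_2)$ be admissible, with*
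$$
\nabla\cdot A_1=\nabla\cdot A_2\ \text{ in }Q,\qquad A_1=A_2\ \text{ on }\Sigma. \tag{2}
$$
*If $\Lambda_{A_1,q_1}(h|_\Sigma)=\Lambda_{A_2,q_2}(h|_\Sigma)$ for all small $h\in\mathcal D$, then $A_1=A_2$ on $\overline Q$ and $q_1=q_2$ on $\overline Q\times\mathbb C$.*

This contains the main theorem of Kumar, Liu and Vashisth [KLV, Theorem 1.1]. They assume that the two maps agree on all small compatible data in a Sobolev space on $\Sigma$, and these data include the traces of small $h\in\mathcal D$. Their solutions lie in $H^2(Q)\cap C(\overline Q)$, so they coincide with ours. They also assume $q_1=q_2$ on $\Sigma\times\mathbb C$, which we do not need.

### Previous results

For the linear equation with time-dependent coefficients, uniqueness up to gauge is due to Eskin [Es]. Kian and Soccorsi [KS] proved Hölder stability for real electric potentials on simply connected domains, when $A_1$ and $A_2$ have the same divergence and agree to fifth order on $\Sigma$. They construct two-term geometric optics solutions of the equation and of its adjoint, and bound the remainders in $H^1$ by interpolation.

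Polynomial nonlinearities were treated by Lai, Lu and Zhou [LLZ] and, with a magnetic potential, by Lai, Uhlmann and Yan [LUY]. See [KNV] for reconstruction formulas.

To my knowledge, [KLV] contains the only earlier proof for general admissible pairs. It constructs geometric optics solutions with at least $2n+8$ amplitudes, for the equation and its adjoint, and estimates the remainders in a Sobolev algebra. It then recovers the Taylor coefficients of $q$ inductively. The $r$-th coefficient requires an $r$-fold linearization and $r+1$ waves with resonant phases.

### What is new

The new ingredient is Lemma 2. It turns equality of the boundary data of two linear operators into an inequality for *arbitrary test functions*. The right side is a sum of products of two residuals, so a crude, explicit wave packet is accurate enough.

The same packet recovers the magnetic potential, recovers the electric potential, and shows that solutions cannot all vanish on an open set. The electric potential is never differentiated, and may be any continuous complex function. We can therefore linearize once, at a nonzero solution, and recover all of $q$ without induction.

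Several ingredients are borrowed. Travelling packets were used by Rakesh and Symes [RS] for the wave equation and by Bellassoued and Choulli [BC] for the Schrödinger equation. Integrating the magnetic phase exactly and removing the $2\pi\mathbb Z$ ambiguity by continuity are standard steps, also used in [KLV]. Linearization at a nonzero solution is Isakov's idea [Is], and its use for Schrödinger equations was suggested in [KS].

Sections 2–4 prove Theorem 1. Section 5 solves the forward problem, so that we rely only on textbook facts. Section 6 gives a consequence for partial data.

## 2. An inequality for test functions

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$, and
$$
\langle u,w\rangle=\int_Qu\overline w\,dx\,dt,\qquad \|F\|_1=\int_0^T\|F(t)\|\,dt .
$$
Let
$$L=i\partial_t+\Delta_A+V,\qquad A\in C^\infty(\overline Q;\mathbb R^n),\quad V\in C(\overline Q;\mathbb C).$$
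Its formal adjoint $L^*$ is obtained by replacing $V$ with $\overline V$.

Suppose that $r\in H^2(Q)$, $r(0)=0$ and $r|_\Sigma=0$. Since $(\Delta_Ar,r)=-\|(\nabla+iA)r\|^2$ is real, we have $\frac12\frac d{dt}\|r\|^2=\operatorname{Im}(Lr-Vr,r)$. Gronwall's inequality gives
$$
\sup_t\|r(t)\|\le e^{T\sup|V|}\,\|Lr\|_1. \tag{3}
$$
For $W\in\mathcal D$, Green's formula gives
$$
\langle Lr,W\rangle-\langle r,L^*W\rangle=\int_\Sigma\partial_\nu r\,\overline W. \tag{4}
$$

For $U\in\mathcal D$, a *solution with data $U$* is a function $v\in H^2(Q)$ with $Lv=0$, $v(0)=0$ and $v=U$ on $\Sigma$. By (3) there is at most one.

Call two such operators $L_j=i\partial_t+\Delta_{A_j}+V_j$ *indistinguishable* if, for every $U\in\mathcal D$, they have solutions $v_1,v_2$ with data $U$, and $\partial_\nu v_1=\partial_\nu v_2$ on $\Sigma$.

**Lemma 2.** *If $L_1$ and $L_2$ are indistinguishable, there is a constant $C$ such that, for all $U,W\in\mathcal D$,*
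$$
|\langle(L_1-L_2)U,W\rangle|\le C\big(\|L_1U\|_1\|L_1^*W\|_1+\|L_2U\|_1\|L_2^*W\|_1\big). \tag{5}
$$

*Proof.* The functions $r_j=U-v_j$ vanish at $t=0$ and on $\Sigma$, have the same normal derivative, and satisfy $L_jr_j=L_jU$. Subtracting the two instances of (4) gives
$$\langle(L_1-L_2)U,W\rangle=\langle r_1,L_1^*W\rangle-\langle r_2,L_2^*W\rangle .$$
Now apply (3). ∎

## 3. The linear problem

### Wave packets

Let $L_1,L_2$ be any two operators as in Section 2. Fix $t_0\in(0,T)$, a unit vector $\omega$, and a real function $\phi\in C_c^\infty(\mathbb R^n)$. For a continuous, compactly supported real vector field $a$ on $\mathbb R^n$, put
$$
\theta_a(x)=\int_0^\infty\omega\cdot a(x+s\omega)\,ds,\qquad\text{so that}\qquad \omega\cdot\nabla\theta_a=-\omega\cdot a .
$$
Let $a_j\in C_c^\infty(\mathbb R^n;\mathbb R^n)$ be any extension of $A_j(t_0,\cdot)$. For large $\lambda$ define
$$
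\phi_\lambda(t,x)=\phi\big(x-2\lambda(t-t_0)\omega\big),\qquad
U_j=e^{i(\lambda\omega\cdot x-\lambda^2t)}\,e^{i\theta_{a_j}(x)}\,\phi_\lambda .
$$
Since $\Omega$ is bounded, the restriction of $\phi_\lambda$ to $\overline Q$ is supported in a slab $|t-t_0|\le C/\lambda$. In particular $U_j\in\mathcal D$.

Conjugating $L_k$ by $e^{i(\lambda\omega\cdot x-\lambda^2t)}$ turns it into
$$
i(\partial_t+2\lambda\omega\cdot\nabla)-2\lambda\,\omega\cdot A_k+\Delta_{A_k}+V_k .
$$
The operator $\partial_t+2\lambda\omega\cdot\nabla$ annihilates $\phi_\lambda$. The spatial derivatives of $\phi_\lambda$ are bounded independently of $\lambda$, and $|A_k-a_k|\le C/\lambda$ in the slab. Hence, for $j,k\in\{1,2\}$,
$$
L_kU_j=2\lambda\,\omega\cdot(a_j-a_k)\,U_j+O(1)\quad\text{in }Q, \tag{6}
$$
where the error is uniformly bounded and supported in the slab. The same holds for $L_k^*$. Therefore
$$
\|L_kU_j\|_1+\|L_k^*U_j\|_1=
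\begin{cases}O(1/\lambda)&\text{if }a_j=a_k,\\ O(1)&\text{in all cases.}\end{cases} \tag{7}
$$

Let $g\in C(\overline Q)$ be extended by zero. The substitution $s=2\lambda(t-t_0)$, $y=x-s\omega$ and dominated convergence give
$$
\lim_{\lambda\to\infty}2\lambda\int_Qg\,\phi_\lambda^2\,dx\,dt=\int_{\mathbb R^n}\phi(y)^2\int_{\mathbb R}g(t_0,y+s\omega)\,ds\,dy. \tag{8}
$$

We also use the following consequence of Fubini's theorem. If an integrable function has zero integral over almost every line parallel to $\omega$, then its Fourier transform vanishes on $\omega^\perp$.

### Uniqueness

**Proposition 3.** *If $L_1$ and $L_2$ are indistinguishable and (2) holds, then $A_1=A_2$ and $V_1=V_2$.*

*Proof. The magnetic potential.* Let $B$ be $(A_1-A_2)(t_0,\cdot)$, extended by zero outside $\overline\Omega$. By (2), $B$ is continuous on $\mathbb R^n$, and $\nabla\cdot B=0$ on $\mathbb R^n$ in the sense of distributions.

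Take $U=U_1$ and $W=U_2$ in (5). By (7), each product on the right is $O(1/\lambda)$. By (6),
$$
\langle(L_1-L_2)U_1,U_2\rangle=-2\lambda\int_Q\omega\cdot B\,e^{i\theta_{a_1-a_2}}\phi_\lambda^2\,dx\,dt+O(1/\lambda).
$$
So (8) yields
$$
\int_{\mathbb R^n}\phi(y)^2\int_{\mathbb R}\big(\omega\cdot B\,e^{i\theta_{a_1-a_2}}\big)(y+s\omega)\,ds\,dy=0. \tag{9}
$$

This identity holds for every choice of the extensions $a_1,a_2$. Multiply both by smooth cutoffs with values in $[0,1]$ that equal $1$ on $\overline\Omega$ and tend pointwise to $0$ outside it. By dominated convergence, (9) remains true with $\theta_B$ in place of $\theta_{a_1-a_2}$.

The inner integrand is then $i\frac d{ds}e^{i\theta_B(y+s\omega)}$. Thus the inner integral is $i(1-e^{iI(y)})$, where
$$I(y)=\int_{\mathbb R}\omega\cdot B(y+s\omega)\,ds .$$
Since $\phi$ is arbitrary, the continuous function $I$ takes values in $2\pi\mathbb Z$, and so it is constant. Since $n\ge2$, some line parallel to $\omega$ misses $\overline\Omega$. Hence $I=0$.

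It follows that $\omega\cdot\widehat B(\xi)=0$ whenever $\omega\perp\xi$. Also $\xi\cdot\widehat B(\xi)=0$, because $\nabla\cdot B=0$. Therefore $B=0$. As $t_0$ is arbitrary, $A_1=A_2$.

*The electric potential.* We may now choose $a_1=a_2$. Take $U=W=U_1$ in (5). By (7),
$$
\int_Q(V_1-V_2)\,\phi_\lambda^2\,dx\,dt=O(\lambda^{-2}).
$$
Multiply by $2\lambda$ and use (8). Since $\phi$ is arbitrary, the zero extension of $(V_1-V_2)(t_0,\cdot)$ has zero integral over almost every line parallel to $\omega$. Its Fourier transform therefore vanishes on every hyperplane $\omega^\perp$, and these cover $\mathbb R^n$. Hence $V_1=V_2$. ∎

## 4. Proof of Theorem 1

Fix an integer $m>(n+1)/2$. Then $m\ge2$, and $H^m(Q)$ embeds in $H^2(Q)\cap C(\overline Q)$. Put
$$X^m=\{u\in H^m(Q):\ \partial_t^lu(0,\cdot)=0\text{ for }0\le l<m\},$$
and define $X^{m+2}$ in the same way. The following statement is proved in Section 5.

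**Proposition 4.** *Let $(A,q)$ be admissible. Then (1) has at most one solution. There is a holomorphic map $S$ from a ball about $0$ in $X^{m+2}$ to $X^m$ such that $S(0)=0$ and $S(h)$ solves (1) with $f=h|_\Sigma$.*

Let $S_1,S_2$ be these maps for the two pairs in Theorem 1. Choose $K\ge m+2$ and $\delta>0$ so that both maps are defined, and the Dirichlet-to-Neumann maps agree, on
$$\mathcal B=\{h\in\mathcal D:\|h\|_{H^K(Q)}<\delta\}.$$
Since $A_1=A_2$ on $\Sigma$, we have $\partial_\nu S_1(h)=\partial_\nu S_2(h)$ for $h\in\mathcal B$.

**Step 1: the solutions agree.** Let $h\in\mathcal B$ and $U\in\mathcal D$. Then $h+\varepsilon U\in\mathcal B$ for small $\varepsilon$. Differentiating (1) at $\varepsilon=0$ shows that $v_j=S_j'(h)U$ is the solution with data $U$ for the operator
$$
L_j^h=i\partial_t+\Delta_{A_j}+\partial_zq_j\big(t,x,S_j(h)\big),
$$
whose potential is continuous on $\overline Q$. Differentiating the equality of normal derivatives gives $\partial_\nu v_1=\partial_\nu v_2$.

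Thus $L_1^h$ and $L_2^h$ are indistinguishable. Proposition 3 gives $A_1=A_2$ and $L_1^h=L_2^h$. By uniqueness for the linear problem, $S_1'(h)U=S_2'(h)U$. Since $S_j(h)=\int_0^1S_j'(sh)h\,ds$, we get $S_1=S_2=:S$ on $\mathcal B$. Subtracting the two equations (1) now gives
$$
q_1\big(p,S(h)(p)\big)=q_2\big(p,S(h)(p)\big)\qquad\text{for all }p\in Q,\ h\in\mathcal B. \tag{10}
$$

**Step 2: the nonlinearities agree.** Suppose that $S(h)(p)\ne0$ for some $h\in\mathcal B$. Then $s\mapsto S(sh)(p)$, $0\le s\le1$, is a nonconstant continuous curve in $\mathbb C$. By (10), the entire function $q_1(p,\cdot)-q_2(p,\cdot)$ vanishes on this curve, so it vanishes identically. By continuity in $p$, it remains to show that such points $p$ are dense in $Q$.

If they are not, all $S(h)$ with $h\in\mathcal B$ vanish on some nonempty open set $N\subset Q$. Then so does $v=S_1'(0)U$ for every $U\in\mathcal D$. Take for $U$ the packet $U_1$ of Section 3, with $t_0$ and $\phi\ne0$ chosen so that $\{t_0\}\times\operatorname{supp}\phi\subset N$. Since $|U(t_0,\cdot)|=|\phi|$, estimates (3) and (7) give
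$$
\|\phi\|\le\|(U-v)(t_0)\|\le C\|L_1^0U\|_1=O(1/\lambda).
$$
This is false for large $\lambda$. Theorem 1 is proved. ∎

## 5. The forward problem

We prove Proposition 4 using two standard facts.

- The space $H^m(Q)$ is a Banach algebra, up to an equivalent norm [AF, Theorem 4.39]. Its subspace $X^m$ consists of the functions whose zero extension to $t<0$ is still in $H^m$, so it is a closed ideal.
- The Dirichlet Laplacian has a bounded inverse $\Delta^{-1}:H^{s-2}(\Omega)\to H^s(\Omega)\cap H_0^1(\Omega)$ for every integer $s\ge1$ [Ev, §§6.2–6.3].

**Uniqueness.** If $u$ and $\tilde u$ solve (1), their difference has zero initial and boundary values. It solves the homogeneous linear equation with the continuous potential $V=\int_0^1\partial_zq(\cdot,\tilde u+s(u-\tilde u))\,ds$. So it vanishes by (3).

**The linear equation.** Write $q=\sum_{l\ge1}c_l(t,x)z^l$ and $L=i\partial_t+\Delta_A+c_1$. We claim that there is a bounded linear operator $G:X^m\to X^m$ with
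$$LGF=F,\qquad GF|_\Sigma=0.$$

We use Galerkin's method. Let $F\in X^m$, and let $\Pi$ be the orthogonal projection of $L^2(\Omega)$ onto the span of the first $M$ Dirichlet eigenfunctions. Let $u=\Pi u$ solve the linear system of ordinary differential equations $\Pi Lu=\Pi F$, $u(0)=0$. Then $u$ is $H^{m+1}$ in $t$, and $u_l=\partial_t^lu$ vanishes at $t=0$ for $l\le m$. The constants below do not depend on $M$ or $F$.

For $l\le m$ we have $\Pi Lu_l=\Pi F_l$, where $F_l=\partial_t^lF-[\partial_t^l,L]u$. The variable coefficients of $L$ multiply spatial derivatives of order at most one, so
$$
\|F_l\|\lesssim\|\partial_t^lF\|+\sum_{k<l}\|u_k\|_{H^1(\Omega)}. \tag{11}
$$
Pairing the equation with $u_l$ gives
$$i(u_{l+1},u_l)-\|(\nabla+iA)u_l\|^2+(c_1u_l,u_l)=(F_l,u_l).$$
Its imaginary and real parts give, respectively,
$$
\frac d{dt}\|u_l\|^2\lesssim\|u_l\|^2+\|F_l\|^2,\qquad
\|u_l\|_{H^1(\Omega)}^2\lesssim\|u_l\|^2+\|u_{l+1}\|^2+\|F_l\|^2. \tag{12}
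$$

Put $e=\sum_{l\le m}\|u_l\|^2$ and $b=\sum_{l\le m}\|\partial_t^lF\|^2$. By induction on $l$, (11) and the second inequality in (12) give $\|u_l\|^2_{H^1(\Omega)}\lesssim e+b$ for $l<m$. Then (11) and the first inequality give $e'\lesssim e+b$, and $e(0)=0$. By Gronwall's inequality, $u$ is bounded by $C\|F\|_{H^m(Q)}$ in $Y_0\cap Y_1$, where
$$Y_s=H^{m-s}\big(0,T;H^s(\Omega)\big).$$

Let $M\to\infty$ along a weakly convergent subsequence. The limit, again called $u$, obeys the same bound, takes values in $H_0^1(\Omega)$, and satisfies $\partial_t^lu(0)=0$ for $l<m$. The eigenfunctions span a dense subspace of $H_0^1(\Omega)$, so $Lu=F$. Equivalently,
$$u=\Delta^{-1}\big(F-(L-\Delta)u\big).$$

The operator $L-\Delta$ has order one in $(t,x)$. If $u\in Y_{s-1}$ and $2\le s\le m$, then $F-(L-\Delta)u\in H^{m-s}(0,T;H^{s-2}(\Omega))$, and so $u\in Y_s$. Hence $u\in\bigcap_{s=0}^mY_s=H^m(Q)$, with norm at most $C\|F\|_{H^m(Q)}$. It is unique by (3), and setting $GF=u$ proves the claim.

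**The nonlinear equation.** Cauchy's estimates give $\sum_l\|c_l\|_{H^m(Q)}\rho^l<\infty$ for every $\rho>0$. Thus
$$R(u)=\sum_{l\ge2}c_lu^l$$
defines a holomorphic map $X^m\to X^m$ with $R(0)=0$ and $R'(0)=0$. By the inverse function theorem, $u\mapsto u+GR(u)$ has a holomorphic inverse $\Psi$ near $0$. Since $L:X^{m+2}\to X^m$ is bounded, we may define
$$S(h)=\Psi(h-GLh)$$
for small $h\in X^{m+2}$. Then $u=S(h)$ satisfies $u=h-G(Lh+R(u))$. Hence $Lu+R(u)=0$, $u(0)=0$ and $u|_\Sigma=h|_\Sigma$, which is (1). ∎

## 6. A consequence for partial data

This section is not used in the proof of Theorem 1. Let $\Gamma\subset\partial\Omega$ be open and nonempty. Let $\mathcal O\subset\Omega$ be a thin tubular collar of $\partial\Omega$, and put $Q'=(0,T)\times\mathcal O$. Consider the following unique continuation property of a linear operator $L$.

**(UC)** If $w\in H^2(Q)$ satisfies $w(0)=0$, $w|_\Sigma=0$, $\partial_\nu w=0$ on $(0,T)\times\Gamma$, and $Lw=0$ in $Q'$, then $w=0$ in $Q'$.

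**Corollary 5.** *Let $(A_j,q_j)$ be admissible pairs that agree for $(t,x)\in Q'$, with $\nabla\cdot A_1=\nabla\cdot A_2$ in $Q$. Suppose that their Dirichlet-to-Neumann maps agree on $(0,T)\times\Gamma$ for all small $h\in\mathcal D$. If $L=i\partial_t+\Delta_{A_1}+\partial_zq_1(\cdot,0)$ satisfies (UC), then $A_1=A_2$ and $q_1=q_2$.*

*Property (UC) holds if $A_1$ and $\partial_zq_1(\cdot,0)$ vanish in $Q'$ and $\Gamma$ meets every component of $\partial\Omega$.*

*Proof.* Fix a small $h\in\mathcal D$. For $|\zeta|\le1$, expand in $X^m$
$$w(\zeta)=S_1(\zeta h)-S_2(\zeta h)=\sum_{l\ge1}\zeta^lw_l .$$
Each $w_l$ satisfies the initial and boundary conditions in (UC). In $Q'$ the two equations coincide, and $\sup|S_j(\zeta h)|\le C|\zeta|$. Subtracting them gives $|Lw(\zeta)|\le C|\zeta|\,|w(\zeta)|$ in $Q'$.

Suppose that $w_1,\dots,w_{l-1}$ vanish in $Q'$. Dividing by $|\zeta|^l$ and letting $\zeta\to0$ gives $Lw_l=0$ in $Q'$, so $w_l=0$ there by (UC). By induction, $S_1(h)=S_2(h)$ in $Q'$. Hence the full Dirichlet-to-Neumann maps agree, and Theorem 1 applies.

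For the last assertion we use Holmgren's theorem in the form [Hö, Theorem 8.6.8]. Let $Z_1\subset Z_2$ be convex open sets, and let $P$ have constant coefficients. If every characteristic hyperplane that meets $Z_2$ also meets $Z_1$, then a distribution solution of $Pw=0$ in $Z_2$ that vanishes in $Z_1$ vanishes in $Z_2$.

For $P=i\partial_t+\Delta$ the characteristic hyperplanes are $\{t=\text{const}\}$. We may therefore take $Z_1,Z_2$ to be products of $(0,T)$ with concentric balls. The zero extension of $w$ across $(0,T)\times\Gamma$ is still a solution, because its Cauchy data vanish there. Chains of balls starting just outside $\Gamma$ then show that $w=0$ in $Q'$. ∎

**Scope.** The separate partial-data theorem [KLV, Theorem 1.2] is stated without (UC). Its proof, however, applies a unique continuation lemma [KLV, Lemma 6.1], quoted from [BB], that is stated only for linear coefficients vanishing in the collar. That vanishing is also assumed in [LUY]. Corollary 5 covers this setting when $\Gamma$ meets each boundary component. I do not claim the partial-data statement without (UC). Theorem 1 needs no such condition.
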